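\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Out}{\mathsf{Out}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liez}{\mathfrak{z}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\lL}{\mathfrak{L}}
\newcommand{\lM}{\mathfrak{M}}
\newcommand{\lW}{\mathfrak{W}}
\newcommand{\kA}{\mathcal{A}}
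\newcommand{\kO}{\mathcal{O}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title[Kac--Moody algebras and elliptic solutions of CYBE]{Sheaves of Kac--Moody algebras and elliptic solutions of the classical Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Belavin--Drinfeld trichotomy to the classical Yang--Baxter equation with values in a symmetrizable Kac--Moody algebra and determine all elliptic solutions. Unlike in the finite dimensional theory, they are not confined to type $A$. They exist for exactly eighteen affine types besides $A_l^{(1)}$, including all exceptional ones.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\lL$ be the Kac--Moody algebra of an indecomposable symmetrizable generalized Cartan matrix $A$. By this we always mean the derived algebra modulo its center. Thus $\lL$ is a finite dimensional simple Lie algebra if $A$ has finite type, and a possibly twisted loop algebra if $A$ is affine. Choose integers $s_i \ge 0$, coprime unless all of them vanish, such that the grading $\deg e_i = -\deg f_i = s_i$ has finite dimensional components $\lL_n$. For instance, one can take all $s_i = 1$. The Casimir element $\gamma$ belongs to $\prod_n \lL_n \otimes \lL_{-n}$. The subject of this article is the classical Yang--Baxter equation (CYBE)
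\begin{equation}\label{E:CYBE}
\bigl[r^{12}(x_1, x_2), r^{13}(x_1, x_3)\bigr] + \bigl[r^{12}(x_1, x_2), r^{23}(x_2, x_3)\bigr] + \bigl[r^{13}(x_1,x_3), r^{23}(x_2,x_3)\bigr] = 0 .
\end{equation}
By a \emph{solution} we mean one of the form
\begin{equation}\label{E:ansatz}
r(x,y) = \sum_{n\in\ZZ} r_n(x,y) = \frac{\gamma}{x-y} + r^\circ(x,y), \qquad r^\circ \in \prod_{n \in \ZZ} (\lL_n \otimes \lL_{-n})\ps{x,y}.
\end{equation}
Each homogeneous component of (\ref{E:CYBE}) involves at most three of the tensors $r_n$, so the equation makes sense. Two solutions are \emph{equivalent} if they are related by a rescaling $r(x,y) \mapsto \lambda r(\lambda x, \lambda y)$ and a gauge transformation $r \mapsto \bigl(\phi(x) \otimes \phi(y)\bigr) r$, where $\phi(z)$ is a graded $\CC\ps{z}$--linear automorphism of $\lL \otimes \CC\ps{z}$.

For $\dim \lL < \infty$, these are the non--degenerate solutions of Belavin and Drinfeld \cite{BD, BD2}, written near a general point in a suitable coordinate. Two of their basic theorems say that any such solution is rational, trigonometric or elliptic, and that elliptic solutions exist only for $\lL = \lsl_N(\CC)$, where they were found by Belavin \cite{Belavin}. The geometric form of this theory uses sheaves of Lie algebras with vanishing cohomology on curves \cite{Cherednik, Polishchuk1, BG}. Burban, Galinat and Stolin \cite{BGS} computed the solutions coming from simple bundles on a nodal cubic and raised questions about the geometry and classification of (quasi--)trigonometric solutions, which were answered in \cite{AB, AM, Polishchuk2}. A geometric proof of the trichotomy is due to Abedin \cite{Abedin}; see also \cite{AMSZ}.

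All these works concern solutions with values in a finite dimensional Lie algebra. When a loop algebra occurs there, its loop variable is the spectral parameter. Here the spectral parameter comes in addition to the Kac--Moody algebra, which may well be of indefinite type.

\smallskip
\noindent
\textbf{Theorem A}. Every solution is equivalent to a solution $r$ of exactly one of the following kinds.
\begin{enumerate}
\item \emph{Rational}: all tensors $(x-y)\, r_n(x,y)$ are polynomial in $x, y$.
\item \emph{Trigonometric}: for some $m \ge 1$, all tensors $(e^{mx}-e^{my})\, r_n(x,y)$ are Laurent polynomials in $e^x, e^y$.
\item \emph{Elliptic}: $r(x,y) = \varrho(x-y)$, where $\varrho$ is meromorphic on $\CC$, its poles form a lattice $\Lambda = \ZZ + \ZZ\tau$, and $\varrho(u + \omega) = (\sigma(\omega) \otimes 1)\varrho(u)$ for a homomorphism $\sigma$ from $\Lambda$ to the group of graded automorphisms of $\lL$.
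\end{enumerate}

\smallskip
The second theorem of Belavin and Drinfeld does not carry over: there are new elliptic solutions. Let $\lieg$ be a finite dimensional simple Lie algebra. We say that commuting automorphisms $\sigma_0, \sigma_1, \sigma_2$ of $\lieg$ form a \emph{rank zero triple} if they have no common non--zero fixed vector. Such a triple generates a finite group (Lemma \ref{L:loop}). Let $m$ be the order of $\sigma_0$. For $n \in \ZZ$ and $\mu, \nu \in \QQ/\ZZ$, we put
$$
\lieg_{n} = \bigl\{a \in \lieg \,\big|\, \sigma_0 a = e^{2\pi i n/m} a\bigr\}, \qquad
\lieg_{n,\mu,\nu} = \bigl\{a \in \lieg_n \,\big|\, \sigma_1 a = e^{2\pi i \mu} a,\; \sigma_2 a = e^{2\pi i \nu} a\bigr\}.
$$
Then $\lL(\lieg,\sigma_0) = \bigoplus_n \lieg_n t^n$ is a graded affine Kac--Moody algebra. Let $\gamma_{n,\mu,\nu}$ be the component of the Casimir element of $\lieg$ in $\lieg_{n,\mu,\nu} \otimes \lieg_{-n,-\mu,-\nu}$. Denote by $\theta$ the odd Jacobi theta function of $\Lambda$ and by $\Phi(u,w) = \frac{\theta'(0)\theta(u+w)}{\theta(u)\theta(w)}$ the Kronecker function. Choose $\kappa \in \CC$ such that
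\begin{equation}\label{E:kappa}
n\kappa + \mu\tau - \nu \notin \Lambda \quad \mbox{whenever} \quad \lieg_{n,\mu,\nu} \ne 0 .
\end{equation}
Any $\kappa$ of infinite order in $\CC/\Lambda$ has this property. With $t_1 = t \otimes 1$ and $t_2 = 1 \otimes t$, we set
\begin{equation}\label{E:main}
\varrho(u) = \sum_{n \in \ZZ}\, \sum_{\mu, \nu} e^{2\pi i \mu u}\, \Phi(u,\, n\kappa + \mu\tau - \nu)\, \gamma_{n,\mu,\nu} \Bigl(\frac{t_1}{t_2}\Bigr)^{n},
\end{equation}
where the inner sum runs over the non--zero spaces $\lieg_{n,\mu,\nu}$. Our main result is the following (see Theorems \ref{T:formula} and \ref{T:list}).

\smallskip
\noindent
\textbf{Theorem B}. Formula (\ref{E:main}) defines an elliptic solution for $\lL(\lieg, \sigma_0)$. Up to equivalence, every elliptic solution for an infinite dimensional Kac--Moody algebra is of this form. Such a solution exists, for a suitable grading, if and only if $A$ has type $A_l^{(1)}$ with $l \ge 1$ or one of the following eighteen types:
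\begin{equation}\label{E:list}
\begin{gathered}
E_6^{(1)},\; E_7^{(1)},\; E_8^{(1)},\; F_4^{(1)},\; G_2^{(1)},\; E_6^{(2)},\; D_4^{(3)}, \\
B_3^{(1)},\; C_2^{(1)},\; D_4^{(1)},\; D_5^{(1)},\; D_6^{(1)},\; A_2^{(2)},\; A_5^{(2)},\; A_7^{(2)},\; D_3^{(2)},\; D_4^{(2)},\; D_5^{(2)}.
\end{gathered}
\end{equation}

\smallskip
\noindent
\textbf{Example}. Let $\lieg$ be the Lie algebra of derivations of the octonions, and let $\sigma_0, \sigma_1, \sigma_2$ be induced by the sign changes of the three standard generators. Then $\lieg$ is a sum of seven two--dimensional joint eigenspaces, and (\ref{E:main}) is a family of elliptic solutions of type $G_2^{(1)}$ with parameters $\tau$ and $\kappa$.

\smallskip
If one completes the loop algebra and gives up homogeneity, then no restriction on the type remains (see Theorem \ref{T:completed} for the precise statement).

\smallskip
\noindent
\textbf{Theorem C}. For every finite dimensional simple Lie algebra $\lieg$ and every elliptic curve, the operator form of CYBE has a skew--symmetric elliptic solution on $\lieg\ls{t}$. The same holds for the twisted loop algebras.

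\smallskip
The proof of Theorem A follows the strategy of Ostapenko \cite{Ostapenko} and Abedin \cite{Abedin}, who recover a curve from a subalgebra of $\lieg\ls{z}$. Our Lie algebras have infinite rank and no Killing form. We use instead associative algebras acting on finitely many graded components, Harder--Narasimhan slopes, and a rigidity property of coisotropic orders. The resulting genus bound (Theorem \ref{T:curve}) holds for every graded simple Lie algebra with finite dimensional components.

Rank zero triples in compact groups were studied by Borel, Friedman and Morgan \cite{BFM} and by Kac and Smilga \cite{KS}. For $\lieg = \lsl_N(\CC)$ and $\sigma_0 = 1$, the coefficients of (\ref{E:main}) are essentially values of the associative $r$--matrix of \cite{Polishchuk1}. A related formula for the non--commutative torus occurs in \cite{KLO}. We do not obtain a combinatorial classification of the trigonometric and rational solutions.

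\section{Review of Kac--Moody algebras and of the operator form of CYBE}

\noindent
We use the notation of \cite{Kac}. Let $\lieh \subset \lL$ be the span of the simple coroots $\alpha_i^\vee$. The simple roots $\alpha_i$ span $\lieh^*$. The standard invariant form $(\,-\,,\,-\,)$ is non--degenerate on $\lL$ and pairs $\lL_n$ with $\lL_{-n}$. Let $C = \sum_i \ad(x_i)\ad(x^i)$ for dual bases $(x_i)$ and $(x^i)$ of $\lL_0$, and let $G$ be the group of graded automorphisms of $\lL$.

\begin{lemma}\label{L:KM} The algebra $\lL$ has the following properties.
\begin{enumerate}
\item Its only graded ideals are $0$ and $\lL$. Hence it is perfect, its center is zero, and any degree preserving map commuting with $\ad(\lL)$ is a scalar.
\item $\lL_0$ is reductive. The operator $C$ vanishes on its center $\liez \subseteq \lieh$ and is a positive scalar on each simple factor. Moreover, $\tr(C|_{\lL_n}) \ne 0$ for some $n$.
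\item The lines $\CC e_i \subseteq \lL_{s_i}$ and $\CC f_i \subseteq \lL_{-s_i}$ are full weight spaces of $\lieh$ in these components.
\item $G$ is a linear algebraic group preserving the invariant form.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\dim \lL_0 < \infty$, the vertices with $s_i = 0$ form a diagram of finite type. So $\lL_0$ is reductive with Cartan subalgebra $\lieh$.

(1) If $0 \ne a \in \lL_n$ and $n > 0$, then some $[a, f_i]$ is non--zero by \cite[Lemma 1.5]{Kac}. This element has non--negative degree and smaller maximal height. Iterating, and arguing likewise for $n<0$, we see that a non--zero graded ideal meets $\lL_0$, and hence meets $\lieh$. Thus it contains some pair $e_i, f_i$, and then all generators, since $A$ is indecomposable. The assertion about scalars follows because an eigenspace of such a map is a graded ideal.

(2) On each simple factor of $\lL_0$, the invariant form is a positive multiple of the Killing form. So we can take $n = 0$ unless $\lL_0 = \lieh$. In the latter case take $n = \min s_i$. Then $\lL_n$ is spanned by some of the $e_i$, and $C e_i = (\alpha_i, \alpha_i) e_i$ with $(\alpha_i,\alpha_i)>0$.

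(3) Let $\alpha$ be a root of degree $s_i$ such that $\beta = \alpha - \alpha_i$ vanishes on $\lieh$. If $\alpha < 0$, then $\beta \le 0$. If $\alpha > 0$, then $\beta \ge 0$, because $\alpha(\alpha_i^\vee) = 2$. By \cite[Theorem 4.3]{Kac}, either $\beta = 0$, or $A$ is affine and $\beta$ is a non--zero multiple of $\delta$. The second case is impossible, since $\deg \beta = 0 < \deg \delta$.

(4) The group $G$ is a closed subgroup of the general linear group of a finite sum of components generating $\lL$. By (1), any element of $G$ multiplies the form by a constant. As it preserves the traces on $\lL_n$, this constant is $1$ by (2).
\end{proof}

Let $F = \CC\ls{z}$. To a tensor (\ref{E:ansatz}) we attach the degree preserving operator $R(x,y) = (x-y)^{-1} + R^\circ(x,y)$, where $R(x,y)a$ is the contraction of the second factor of $r(x,y)$ with $a \in \lL$. Expand
$$
R(z,x)a = \sum_{k \ge 0} w_k(a)\, x^k, \qquad w_k(a) \in a z^{-k-1} + \lL \otimes \CC\ps{z}.
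$$
The span $\lW \subset \lL \otimes F$ of all $w_k(a)$ is graded, and
\begin{equation}\label{E:complement}
\lL_n\ls{z} = \lW_n \dotplus \lL_n\ps{z} \quad \mbox{for all } n.
\end{equation}
It determines $R$, since $R(z,x)a$ is the unique element of $\lW\ps{x}$ which differs from $a/(z-x)$ by a power series. A gauge transformation $\phi$ replaces $\lW$ by $\phi(\lW)$. The next lemma is standard in finite dimension.

\begin{lemma}\label{L:operator}
Equation (\ref{E:CYBE}) is equivalent to the pair of identities $R(x,y)^* = -R(y,x)$ and
\begin{equation}\label{E:operator}
\bigl[R(z,x)a, R(z,y)b\bigr] = R(z,x)\bigl[a, R(x,y)b\bigr] + R(z,y)\bigl[R(y,x)a, b\bigr] \qquad (a,b \in \lL).
\end{equation}
If they hold, then $\lW$ is a Lie subalgebra, and $\lW = \lW^\perp$ for the form $\res_0\, (a,b)\, dz$.
\end{lemma}

\begin{proof}
Contracting the last two factors of (\ref{E:CYBE}) with $a$ and $b$ gives (\ref{E:operator}) with $-R(x,y)^*$ in place of $R(y,x)$. The residue of this identity at $z = y$ says that $R(y,x)a + R(x,y)^*a$ is central, hence zero. This proves the first claim. The right hand side of (\ref{E:operator}) equals
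$$
\frac{R(z,x) - R(z,y)}{x-y}[a,b] + R(z,x)\bigl[a, R^\circ(x,y)b\bigr] + R(z,y)\bigl[R^\circ(y,x)a, b\bigr],
$$
which lies in $\lW\ps{x,y}$. So $\lW$ is a subalgebra. Next,
$$
\res_0 \bigl(R(z,x)a, R(z,y)b\bigr) dz = \bigl(a, R^\circ(x,y)b\bigr) + \bigl(R^\circ(y,x)a, b\bigr) = 0.
$$
Thus $\lW$ and $\lL \otimes \CC\ps{z}$ are complementary isotropic subspaces, and therefore $\lW = \lW^\perp$.
\end{proof}

\section{The spectral curve of a graded subalgebra}

\noindent
In this section only, $\lL = \bigoplus_n \lL_n$ is any non--abelian Lie algebra graded by an abelian group, with finite dimensional components and with no graded ideals except $0$ and $\lL$. No invariant form is needed.

For a homomorphism $\sigma$ from $\Lambda = \ZZ + \ZZ\tau$ to the group of graded automorphisms of $\lL$, let $\kA^\sigma = \bigoplus_n \kA^\sigma_n$ be the sheaf of Lie algebras on $\CC/\Lambda$ whose local sections are the holomorphic functions satisfying $f(u + \omega) = \sigma(\omega) f(u)$. Its components are vector bundles of degree zero.

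\begin{theorem}\label{T:curve}
Let $\lW \subset \lL \otimes F$ be a graded Lie subalgebra satisfying (\ref{E:complement}). Then there are a smooth projective curve $X$, a point $p \in X$ and an identification $\widehat{\kO}_p = \CC\ps{z}$ with the following properties, where $K = \CC(X) \subset F$ and $O = \Gamma(X \setminus \{p\}, \kO_X)$.
\begin{enumerate}
\item $K\lW$ is a $K$--form of $\lL \otimes F$. For each $n$ there is a non--zero ideal $\mathfrak{c}_n \subseteq O$ such that $\mathfrak{c}_n \lW_n \subseteq \lW_n$.
\item There is a graded sheaf of Lie algebras $\kA$ on $X$, whose components $\kA_n$ are vector bundles, such that $\Gamma(X \setminus \{p\}, \kA_n) = O \lW_n$, $\widehat{\kA}_{n,p} = \lL_n\ps{z}$ and $H^1(X, \kA_n) = 0$.
\item The genus of $X$ is at most one.
\item If $(X,p) = (\CC/\Lambda, 0)$, then $H^0(X, \kA_n) = 0$ for all $n$, $\lW = O\lW$, and $\kA \cong \kA^\sigma$ for some $\sigma$.
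\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1: the field $K$}. Let $S$ be a finite set of degrees such that $\lL_S = \bigoplus_{n \in S} \lL_n \ne 0$. Consider the operators
\begin{equation}\label{E:words}
\ad(a_1) \cdots \ad(a_k) : \lL_n \longrightarrow \lL_{n'} \qquad (k \ge 0,\; n, n' \in S)
\end{equation}
with homogeneous $a_i \in \lL$, extended by zero to $\lL_S$. They span an algebra which acts irreducibly on $\lL_S$, because $\lL$ is graded simple. By Burnside's theorem, it is $\End(\lL_S)$. Let $B_S \subset \End_F(\lL_S \otimes F)$ be the $\CC$--algebra spanned by the analogous operators with $a_i \in \lW$. Since $\lW$ spans $\lL \otimes F$ over $F$, we have $F B_S = \End_F(\lL_S \otimes F)$. Hence $B_S$ is a prime ring satisfying a polynomial identity, and its center is $Z_S = B_S \cap F$.

Let $K_S$ be the fraction field of $Z_S$. Posner's theorem \cite[Section 1.7]{Rowen} asserts that $K_S B_S$ is a finite dimensional central simple $K_S$--algebra. Consequently, the surjection
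\begin{equation}\label{E:form}
K_S B_S \otimes_{K_S} F \longrightarrow \End_F(\lL_S \otimes F)
\end{equation}
is bijective. If $S \subseteq S'$, then $B_S = \varepsilon B_{S'} \varepsilon$ for the projection $\varepsilon \in B_{S'}$ onto $\lL_S \otimes F$. The center of $\varepsilon K_{S'} B_{S'} \varepsilon$ is $K_{S'}$, so $Z_{S'} \subseteq Z_S \subseteq K_{S'}$. Thus $K := K_S$ does not depend on $S$.

Fix $n$ such that $d = \dim \lL_n > 0$. Since $\lL$ has zero center, $\ad$ embeds $\lL_n$ into $\End(\lL_S)$ for large $S$, and it maps $K\lW_n$ into $K B_S$. By (\ref{E:form}), elements of $K \lW_n$ which are independent over $K$ remain so over $F$. Hence $K\lW_n$ is a $K$--form of $\lL_n\ls{z}$. In particular, $K \ne \CC$.

\smallskip
\noindent
\underline{Step 2: the curve and the sheaf}. The ring $Z = Z_{\{n\}}$ preserves $\lW_n$. An element of $Z \cap z\CC\ps{z}$ annihilates the elements of $\lW_n$ with a simple pole, so it is zero. Therefore $Z \cap \CC\ps{z} = \CC$, and some $f \in Z$ has a pole of order $N > 0$. Filtering by the order of the pole, we see that $\lW_n$ is a free $\CC[f]$--module of rank $dN$. Likewise, $Z$ is a free $\CC[f]$--module, whose rank is the number of residue classes modulo $N$ occurring as orders of its elements. It follows that $K = \CC(f) Z$ is a finite extension of $\CC(f)$. Its degree is $N$, because $\dim_K K\lW_n = d$. So all residue classes occur, and $K$ contains an element of order one.

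Let $X$ be the smooth projective model of $K$, and $p$ the point defined by the $z$--adic valuation. Then $\widehat\kO_p = \CC\ps{z}$. The function $f$ has degree $N$, so $p$ is its only pole. Thus $O$ is the normalization of $Z$, and we can take the conductor for $\mathfrak{c}_n$. The $O$--module $O\lW_n$ is finitely generated and torsion free. Gluing it with the lattice $\lL_n\ps{z}$ at $p$, we obtain $\kA_n$. We have
$$
H^0(X, \kA_n) = O\lW_n \cap \lL_n\ps{z}, \qquad H^1(X, \kA_n) = \lL_n\ls{z} \big/ \bigl(O\lW_n + \lL_n\ps{z}\bigr) = 0.
$$
This proves (1) and (2).

\smallskip
\noindent
\underline{Step 3: the genus}. Suppose that $X$ has genus $g \ge 1$. Every quotient bundle of $\kA_n$ has vanishing $H^1$, so all Harder--Narasimhan slopes of $\kA_n$ are at least $g - 1 \ge 0$. Let $\kA_n^+ \subseteq \kA_n$ be the part with positive slopes. In characteristic zero, tensor products of semistable bundles are semistable \cite[Theorem 3.1.4]{HL}. Hence $[\kA_{n'}, \kA_n^+] \subseteq \kA^+_{n'+n}$. The fiber of $\kA^+$ at $p$ is thus a graded ideal of $\lL$, and either $\kA^+ = 0$ or $\kA^+ = \kA$.

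In the second case, all morphisms $\kA_{n_1} \otimes \dots \otimes \kA_{n_k} \to \kO_X$ with $k \ge 1$ vanish. In particular, all operators (\ref{E:words}) with $k \ge 1$ have trace zero. But for large $S$ they span a non--zero ideal of $\End(\lL_S)$, which contains the identity. So $\kA^+ = 0$. Therefore $g = 1$, and each $\kA_n$ is semistable of degree zero. By Riemann--Roch $H^0(X, \kA_n) = 0$, and then (\ref{E:complement}) gives $\lW = O\lW$.

\smallskip
\noindent
\underline{Step 4: the flat structure}. By Atiyah's classification \cite{Atiyah}, any semistable bundle of degree zero on $\CC/\Lambda$ comes from a representation of $\Lambda$ in which $1$ acts semisimply and all eigenvalues have absolute value one. This class of representations is closed under duals and tensor products. All global sections of the corresponding bundles are constant. Indeed, a section has a Fourier expansion $\sum_c f_c\, e^{2\pi i c u}$ with real exponents $c$, and $\tau$ acts on $f_c$ by $e^{2\pi i c \tau}$, which forces $f_c = 0$ for $c \ne 0$. In these trivializations the brackets $\kA_{n'} \otimes \kA_n \to \kA_{n'+n}$ are therefore constant. Since the fiber of $\kA$ at $p$ is $\lL$, we get $\kA \cong \kA^\sigma$.
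\end{proof}

\begin{remark}\label{R:field}
The field $K$ is generated by the elements $f \in F$ satisfying $f\lW_n \subseteq \lW_n$, for any fixed $n$ with $\lL_n \ne 0$. Indeed, these elements include $Z$, and they lie in $K$ because $K\lW_n$ is a $K$--form. In particular, $K$ is invariant under gauge transformations.
\end{remark}

\section{On coisotropic orders and solutions of genus zero}

\noindent
From now on, $\lL$ is again a Kac--Moody algebra. An \emph{order} in $\lL \otimes \CC\ls{\xi}$ is a graded Lie subalgebra $\lM$ such that each $\lM_n$ is a $\CC\ps{\xi}$--lattice in $\lL_n\ls{\xi}$. We put $\lM^* = \bigl\{a \,\big|\, (a, \lM) \subseteq \CC\ps{\xi}\bigr\}$.

\begin{proposition}\label{P:orders}
Let $\lM$ be an order such that $\lM^* \subseteq \lM$. After adjoining a root of $\xi$, there is an element of $G\bigl(\CC\ls{\xi}\bigr)$ which maps $\lM$ onto $\lL \otimes \CC\ps{\xi}$. In particular, $\lM^* = \lM$.
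\end{proposition}

\begin{proof}
We first treat degree zero. Computing $C$ with a basis of $\lM_0$ and the dual basis of $\lM_0^* \subseteq \lM_0$, we see that $C$ preserves $\lM_0$. Its eigenvalues are constants, so $\lM_0$ is the orthogonal sum of its intersections with the eigenspaces of $C$.

On an eigenspace with eigenvalue $c \ne 0$, the Killing form is $c$ times the invariant form. The Killing form is integral on the corresponding summand of $\lM_0$, so this summand is self--dual. Put $\mathfrak{l} = [\lL_0, \lL_0]$ and $\lM' = \lM_0 \cap \mathfrak{l}\ls{\xi}$. It follows that the reduction of $\lM'$ modulo $\xi$ is semisimple. Semisimple Lie algebras are rigid, so some automorphism of $\mathfrak{l}\ls{\xi}$ maps $\lM'$ onto $\mathfrak{l}\ps{\xi}$. Composing it with a constant automorphism, we may assume that it belongs to the adjoint group. After adjoining a root of $\xi$, it lifts to the simply connected group of $\mathfrak{l}$, which acts on $\lL$ by graded automorphisms. So we may assume that $\lM' = \mathfrak{l}\ps{\xi}$.

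Let $\lM'' = \lM_0 \cap \liez\ls{\xi}$. For $h \in \lM''$, each $\alpha_i(h)$ is an eigenvalue of an operator preserving a lattice, so it is integral. Thus $\lM'' \subseteq \liez\ps{\xi}$. Since $\lM''$ contains its dual, equality holds. Hence $\lM_0 = \lL_0\ps{\xi}$.

Now $\lieh \subset \lM$, so $\lM$ is the sum of its weight components. By Lemma \ref{L:KM}(3), the components belonging to $e_i$ and $f_i$ are generated by $\xi^{k_i} e_i$ and $\xi^{l_i} f_i$ for some integers $k_i, l_i$. Taking their bracket gives $k_i + l_i \ge 0$. On the other hand, $\xi^{-l_i} e_i \in \lM^* \subseteq \lM$, so $k_i + l_i \le 0$. After applying the automorphism $e_i \mapsto \xi^{-k_i} e_i$, $f_i \mapsto \xi^{k_i} f_i$, we have $\lL \subset \lM$.

Finally, $\{a \in \lL \mid \xi^{-1} a \in \lM\}$ is a graded ideal of $\lL$. If it were $\lL$, then $\lM$ would contain $\xi^{-k}\lL$ for all $k$, as $\lL$ is perfect. So it is zero, which means that $\lM = \lL \otimes \CC\ps{\xi}$.
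\end{proof}

Let $r$ be a solution, and let $(X, p, \kA)$ be attached to it by Lemma \ref{L:operator} and Theorem \ref{T:curve}.

\begin{proposition}\label{P:differential}
The form $dz$ is a rational differential on $X$ without zeros. Over the complement $\breve{X}$ of its poles, the graded isomorphisms $\lL \otimes \kO \to \kA$ form a $G$--torsor $P$.
\end{proposition}

\begin{proof}
Let $w \in \lW_n$, $w' \in \lW_{-n}$ and $0 \ne c \in \mathfrak{c}_n$. As $\lW$ is isotropic, $\res_0 \bigl(f c\, (w, w')\, dz\bigr) = 0$ for all $f \in O$. By Serre duality, the annihilator of $O$ in $F\, dz$ is $\Gamma(X \setminus \{p\}, \Omega)$. Hence $(w,w')\, dz$ is rational. Write some non--zero rational differential as $\eta\, dz$ with $\eta \in F$. Then the form $\eta^{-1}(\,-\,,\,-\,)$ is $K$--valued on $K\lW$. The Casimir operator of $K\lW_0$ for this form is $\eta C$, so $\eta \tr(C|_{\lL_n}) \in K$ for all $n$. Lemma \ref{L:KM}(2) gives $\eta \in K$. Thus $dz$ is rational and the invariant form is $K$--valued on $K\lW$.

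If $a \in K\lW_{-n}$ and $(a, O\lW_n)\, dz \subseteq \Gamma(X \setminus \{p\}, \Omega)$, then $a \in \lW^\perp = \lW$ by the residue theorem. Let $q \ne p$ be a point with local parameter $\xi_q$, at which $dz$ has order $k \ge 0$. Localizing the previous statement at $q$, we get
\begin{equation}\label{E:dual}
\kA_q^* \subseteq \xi_q^{k} \kA_q.
\end{equation}

A graded homomorphism from $\lL$ to a fiber of $\kA$ is determined by the images of finitely many generators, and it is bijective as soon as it is non--zero. So the graded isomorphisms $\lL \otimes \kO \to \kA$ form a scheme of finite type over $X$. Its generic fiber has an $F$--point, hence a point over a finite extension of $K$. Complete this extension at a place over $q$ and call the result $\CC\ls{\xi}$. The corresponding trivialization respects the invariant forms by Lemma \ref{L:KM}(4), and it turns $\kA_q \otimes \CC\ps{\xi}$ into an order.

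By (\ref{E:dual}), Proposition \ref{P:orders} applies to this order. So $\kA_q^* = \kA_q$, whence $k = 0$. Moreover, $\kA$ becomes trivial over a faithfully flat extension of $\kO_q$. At $p$, both assertions are true by construction. Thus $P$ is a torsor over $\breve X$.
\end{proof}

\begin{theorem}\label{T:genuszero}
If $X \cong \PP^1$, then $r$ is equivalent to a rational or a trigonometric solution.
\end{theorem}

\begin{proof}
The differential $dz$ has one double pole or two simple poles. Accordingly, $\Gamma(\breve X, \kO)$ is $\CC[z]$ or $\CC[v^{\pm 1}]$, where $v = e^{\lambda z}$ and $\lambda \ne 0$. Put $h = z$, respectively $h = v - 1$. Then $f = 1/h$ belongs to $O$ and has a simple pole at $p$.

\smallskip
\noindent
\underline{Claim 1}. The power series $T_n = \bigl(h(x) - h(y)\bigr) r_n(x,y)$ belongs to $\Gamma(\breve X, \kA_n) \otimes \Gamma(\breve X, \kA_{-n})$.

The projection $\Pi$ onto $\lW_n$ along $\lL_n\ps{z}$ is given by $(\Pi a)(x) = \res_{y = 0} R(x,y) a(y)\, dy$. So the integral kernel of $f\Pi - \Pi f$ is $-f(x) f(y) T_n$. This operator sends $a \in \lW_n$ to $fa - \Pi(fa) \in H^0(X, \kA_n)$, and $a \in \lL_n\ps{z}$ to $-\Pi(fa) \in H^0\bigl(X, \kA_n(p)\bigr)$. Hence the first tensor factor of $T_n$ lies in the finite dimensional space $h H^0\bigl(X, \kA_n(p)\bigr) \subset \Gamma(\breve X, \kA_n)$. By skew--symmetry, the analogous statement holds for the second factor.

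\smallskip
\noindent
\underline{Claim 2}. The torsor $P$ is trivial over $\CC[z]$, respectively over $\CC[v^{\pm 1/m}]$ for some $m$.

Let $G^\circ$ be the identity component of $G$. The finite \'etale cover $P/G^\circ$ splits over such a ring, so the structure group reduces to $G^\circ$. By Steinberg's theorem \cite[Theorem 1.9]{Steinberg}, a torsor under a connected linear group over the function field of a complex curve is trivial. As the flag variety of $G^\circ$ is projective, the structure group reduces to a Borel subgroup. The latter is an iterated extension of copies of $\mathbb{G}_m$ and $\mathbb{G}_a$, whose torsors over a principal ideal domain are trivial.

\smallskip
The formal expansion at $z = 0$ of a trivialization from Claim 2 gives a gauge transformation which maps $\Gamma(\breve X, \kA_n)$ into $\lL_n[z]$, respectively $\lL_n[e^{\pm \lambda z/m}]$, for all $n$. Claim 1 and a rescaling finish the proof.
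\end{proof}

\section{Computation of the elliptic $r$--matrices}

\noindent
Let $\sigma: \Lambda \to G$ be such that $H^0(\kA^\sigma_n) = 0$ for all $n$. Then $H^1(\kA^\sigma_n) = 0$, too. So for each $a \in \lL$ there is a unique meromorphic section $u \mapsto R^\sigma(u) a$ of $\kA^\sigma$ which is regular outside $\Lambda$ and has polar part $a/u$ at the origin.

\begin{proposition}\label{P:genusone}
The operator $R^\sigma(x-y)$ defines an elliptic solution, and all elliptic solutions are obtained in this way. Every solution whose curve $X$ has genus one is equivalent to one of them.
\end{proposition}

\begin{proof}
For $R(x,y) = R^\sigma(x-y)$ and fixed $x,y$, both sides of (\ref{E:operator}) are meromorphic sections of $\kA^\sigma$ in $z$. They have the same polar parts at $x$ and $y$ and no other poles modulo $\Lambda$, so they are equal. Skew--symmetry is the residue theorem for the elliptic function $\bigl(R^\sigma(z-x)a, R^\sigma(z-y)b\bigr)$.

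For any elliptic solution with monodromy $\sigma$, the space $\lW$ consists of sections of $\kA^\sigma$ regular outside $\Lambda$. Then (\ref{E:complement}) gives $H^1(\kA_n^\sigma) = 0$. Hence $H^0(\kA_n^\sigma) = 0$, and the solution is given by $R^\sigma$.

Finally, let $X$ have genus one, with flat coordinate $u = \psi(z)$. By Theorem \ref{T:curve}(4), after a gauge transformation $\lW$ is the space of all sections of some $\kA^\sigma$ regular outside $p$. As $\lW$ determines $R$, we get $R(x,y) = \psi'(y) R^\sigma\bigl(\psi(x) - \psi(y)\bigr)$. Skew--symmetry of $R$ and $R^\sigma$ yields $\psi'(x) = \psi'(y)$. So $\psi$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{T:curve}(3), Theorem \ref{T:genuszero} and Proposition \ref{P:genusone}, it only remains to distinguish the three kinds. We use Remark \ref{R:field}. For a solution equivalent to a rational one we have $K \subseteq \CC(z)$, and for one equivalent to a trigonometric one $K \subseteq \CC(e^{\lambda z})$. For one equivalent to an elliptic solution, $K$ contains a field of elliptic functions of genus one. These cases exclude each other, by L\"uroth's theorem and because $\CC(z) \cap \CC(e^{\lambda z}) = \CC$.
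\end{proof}

Recall from \cite[Theorems 8.5 and 8.6]{Kac} that the graded algebras $\lL$ of affine type $X_N^{(k)}$ are precisely the algebras $\lL(\lieg, \sigma_0)$, where $\lieg$ has type $X_N$ and $\sigma_0$ is an automorphism of finite order whose class in $\Out(\lieg)$ has order $k$. The invariant form is $(a t^i, b t^j) = \delta_{i,-j} (a,b)$, for a suitable multiple of the Killing form of $\lieg$.

\begin{lemma}\label{L:loop}
Any rank zero triple generates a finite group. Any graded automorphism of $\lL(\lieg, \sigma_0)$ has the form $a t^n \mapsto c^n \varphi(a) t^n$, where $c \in \CC^*$ and $\varphi \in \Aut(\lieg)$ commutes with $\sigma_0$.
\end{lemma}

\begin{proof}
The Zariski closure of the group generated by the triple is commutative. Its Lie algebra lies in $\mathsf{Der}(\lieg) = \lieg$ and is fixed by the triple, so it is zero.

Multiplication by $t^m$ commutes with $\ad(\lL)$. By Lemma \ref{L:KM}(1), a graded automorphism conjugates it into a scalar multiple of itself. After composition with a suitable map $t \mapsto c^{-1} t$, the automorphism commutes with $t^m$. Then it descends to an automorphism $\varphi$ of $\lieg = \lL/(t^m - 1)\lL$ preserving each $\lieg_n$.
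\end{proof}

\begin{theorem}\label{T:formula}
Let $\dim \lL = \infty$. If $A$ is indefinite, there are no elliptic solutions. If $\lL = \lL(\lieg, \sigma_0)$ is affine, then up to equivalence the elliptic solutions are precisely those given by (\ref{E:main}).
\end{theorem}

\begin{proof}
Let $A$ be indefinite. By \cite[Theorem 4.3]{Kac}, there is $h \in \lieh$ with $\alpha_i(h) < 0$ for all $i$. Choose $n > 0$ such that $\lL_n \ne 0$. The functional $a \mapsto \tr\bigl(\ad(a)|_{\lL_n}\bigr)$ on $\lL_0$ is $G$--invariant and does not vanish on $h$. So $\lL_0$ contains a non--zero $G$--fixed vector, and $H^0(\kA_0^\sigma) \ne 0$ for every $\sigma$.

Let $\lL = \lL(\lieg, \sigma_0)$ and $\sigma: \Lambda \to G$. By Lemma \ref{L:loop}, the automorphisms $\sigma(1)$ and $\sigma(\tau)$ are given by pairs $(c_1, \sigma_1)$ and $(c_2, \sigma_2)$, where $\sigma_0, \sigma_1, \sigma_2$ commute. Using a gauge transformation $t \mapsto e^{\lambda z} t$, we arrange that $c_1 = 1$. Write $c_2 = e^{-2\pi i \kappa}$.

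A common fixed vector of $\sigma_0, \sigma_1, \sigma_2$ is a section of $\kA^\sigma_0$. So we only need to consider rank zero triples, and these generate finite groups. Then $\kA^\sigma$ is a direct sum of line bundles. On $\lieg_{n,\mu,\nu} t^n$, the multipliers along $1$ and $\tau$ are $e^{2\pi i \mu}$ and $e^{2\pi i(\nu - n\kappa)}$. The corresponding line bundle has no sections exactly when $w = n\kappa + \mu\tau - \nu \notin \Lambda$, which is condition (\ref{E:kappa}). Since
$$
\Phi(u+1, w) = \Phi(u,w), \qquad \Phi(u+\tau, w) = e^{-2\pi i w} \Phi(u,w), \qquad \res_{u=0} \Phi(u,w)\,du = 1,
$$
the operator $R^\sigma(u)$ acts on $\lieg_{n,\mu,\nu} t^n$ by $e^{2\pi i \mu u} \Phi(u,w)$. Now apply Proposition \ref{P:genusone}.
\end{proof}

\begin{remark}
Outside type $A$, the point $\kappa$ must have infinite order. Indeed, let $\kappa = \mu_0 \tau - \nu_0$ with $\mu_0, \nu_0 \in \QQ$. Then (\ref{E:kappa}) says that the automorphisms $\sigma_0^i \sigma_1^j \sigma_2^k$ with $i/m - j\mu_0 - k\nu_0 \in \ZZ$ have no common non--zero fixed vector. They form a group with two generators, because $(j,k)$ determines $i$ modulo $m$. By \cite{BD}, only $\lsl_N(\CC)$ admits two commuting automorphisms with this property.
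\end{remark}

\section{On commuting triples of automorphisms}

\noindent
We begin with the linear algebra needed for the classical types; compare \cite{BFM}.

\begin{lemma}\label{L:classical}
Let $U$ carry a non--degenerate symmetric or skew--symmetric form, and let $u_1, \dots, u_l$, where $l \in \{2,3\}$, be isometries of finite order. Consider the condition that no non--zero infinitesimal isometry commutes with all $u_i$.
\begin{enumerate}
\item If the $u_i$ commute, it holds if and only if $U$ is an orthogonal sum of lines on which $(u_1, \dots, u_l)$ acts by pairwise different vectors of signs.
\item If $u_1 u_2 = -u_2 u_1$, and $u_3$ (when present) commutes with both, it holds if and only if $U$ is an orthogonal sum of invariant planes on which $(u_1^2, u_2^2, u_3)$ acts by pairwise different vectors of signs. There is one such plane for each vector of signs. It is symplectic if $u_1^2 = u_2^2 = -1$ and orthogonal otherwise. On it, $\det u_i = -u_i^2$ for $i = 1,2$, and $\det u_3 = 1$.
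\end{enumerate}
\end{lemma}

\begin{proof}
The $u_i$ generate a finite group. Its centralizer in the isometry group is a product of general linear, orthogonal and symplectic groups of multiplicity spaces. This product is finite exactly when $U$ is an orthogonal sum of pairwise non--isomorphic irreducible modules. A central element acts on such a summand by a scalar isometry, that is, by a sign. In (1), the irreducible modules are lines. In (2), they are planes determined by their central characters. On such a plane $u_1, u_2$ are traceless and generate the quaternion group if $u_1^2 = u_2^2 = -1$, and the dihedral group of order eight otherwise.
\end{proof}

\begin{theorem}\label{T:list}
There exists a rank zero triple such that $\lL(\lieg, \sigma_0)$ has type $X_N^{(k)}$ if and only if $X_N^{(k)}$ is $A_l^{(1)}$ or belongs to the list (\ref{E:list}).
\end{theorem}

\begin{proof}
We may view a commuting triple as a homomorphism $\ZZ^3 \to \Aut(\lieg)$ and change the basis of $\ZZ^3$. Its image in $\Out(\lieg)$ is cyclic of order $1$, $2$ or $3$. So we can arrange that two members of the triple are inner and that the third, in any prescribed position, generates this image. Hence $X_N^{(1)}$ occurs if and only if $\lieg$ has a rank zero triple. For $k > 1$, the type $X_N^{(k)}$ occurs if and only if there is one whose image in $\Out(\lieg)$ has order $k$.

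\smallskip
\noindent
\underline{Case 1: $A_l^{(1)}$ and the exceptional types}. The clock and shift matrices, normalized to lie in $\mathsf{SL}_N(\CC)$, have commutator $e^{2\pi i/N}$ and no common fixed vector in $\lsl_N(\CC)$. This settles $A_l^{(1)}$.

For an exceptional type, take the grading with $s_j = 1$ for one vertex $j$ and $s_i = 0$ otherwise. Then $\lL_0$ is semisimple, and its diagram is obtained by deleting $j$. The module $\lL_{-1}$ is irreducible with highest weight $-\alpha_j$, and $\lL$ is generated by $\lL_0$ and the mutually dual modules $\lL_{\pm 1}$. The affine Dynkin diagrams allow the following choices.
$$
\begin{array}{c|c|c}
\mbox{type} & \lL_0 & \lL_{-1} \\ \hline
E_6^{(1)} & \lsl_3 \times \lsl_3 \times \lsl_3 & \CC^3 \otimes \CC^3 \otimes \CC^3 \\
E_7^{(1)} & \lsl_2 \times \lsl_4 \times \lsl_4 & \CC^2 \otimes \CC^4 \otimes \CC^4 \\
E_8^{(1)} & \lsl_2 \times \lsl_3 \times \lsl_6 & \CC^2 \otimes \CC^3 \otimes \CC^6 \\
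F_4^{(1)} & \lsl_3 \times \lsl_3 & \CC^3 \otimes S^2\CC^3 \\
G_2^{(1)} & \lsl_2 \times \lsl_2 & \CC^2 \otimes S^3\CC^2 \\
E_6^{(2)} & \lsl_2 \times \lsl_4 & \CC^2 \otimes S^2\CC^4 \\
D_4^{(3)} & \lsl_3 & S^3\CC^3
\end{array}
$$
In each row, $\lL_{-1} = \bigotimes_i S^{k_i} \CC^{N_i}$ with $\sum_i k_i/N_i \in \ZZ$. The group $\prod_i \mathsf{SL}_{N_i}(\CC)$ acts on $\lL$ by graded automorphisms. Take the clock and shift matrices in every factor. Their commutator is central and acts on $\lL_{-1}$ by $\exp\bigl(2\pi i \sum_i k_i/N_i\bigr) = 1$, so it acts trivially on $\lL$. We obtain two commuting graded automorphisms of $\lL$ without common fixed vector in $\lL_0$. By Lemma \ref{L:loop}, they give a rank zero triple.

\smallskip
\noindent
\underline{Case 2: $\mathfrak{sp}_N$ with $N \ge 4$ and $\mathfrak{so}_N$ with $N \ge 7$}. Except for $\mathfrak{so}_8$, where only existence has to be shown, $\Aut(\lieg)$ is the isometry group modulo $\pm 1$. So a rank zero triple lifts to isometries $u_1, u_2, u_3$ of finite order which commute up to sign. After a change of basis in $\ZZ^3$, we are in one of the two cases of Lemma \ref{L:classical} with $l = 3$.

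In the first case, the form is symmetric and $N \le 8$. In the second case, two symplectic and six orthogonal planes are available. So rank zero triples exist exactly for $\mathfrak{sp}_4$, $\mathfrak{so}_7$, $\mathfrak{so}_8$, $\mathfrak{so}_{10}$ and $\mathfrak{so}_{12}$. This gives $C_2^{(1)}, B_3^{(1)}, D_4^{(1)}, D_5^{(1)}$ and $D_6^{(1)}$.

For $\mathfrak{so}_N$ with even $N$, the triple contains an outer automorphism if and only if some $u_i$ has determinant $-1$. On the six orthogonal planes, the pair $(\det u_1, \det u_2)$ takes each of the values $(-1,-1)$, $(-1,1)$, $(1,-1)$ twice. So all determinants are $1$ on the sum of the six planes. This is no longer so if we omit one plane, or two planes with different values. Hence $D_5^{(2)}$ and $D_4^{(2)}$ occur, whereas $D_6^{(2)}$ does not.

\smallskip
\noindent
\underline{Case 3: outer triples for $\lsl_N$ with $N \ge 3$}. We may assume that $\sigma_0$ is outer and that $\sigma_i = \Ad(u_i)$ for $i = 1,2$. Then $-\sigma_0$ is the adjoint with respect to a non--degenerate bilinear form $\beta$ on $U = \CC^N$, and the fixed vectors of $\sigma_0$ are the infinitesimal isometries of $\beta$. The $u_i$ are similitudes of $\beta$. Rescaling them, we get isometries of finite order which commute up to sign.

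Define the isometry $J$ by $\beta(y,x) = \beta(x, Jy)$. It commutes with all isometries. It is diagonalizable, since $\Ad(J) = \sigma_0^{\pm 2}$ has finite order. Suppose that $J$ has an eigenvalue $\lambda \ne \pm 1$. The operator equal to $\pm 1$ on the eigenspaces for $\lambda^{\pm 1}$ and to zero on the others is then fixed by the triple. So for a rank zero triple, $U$ is an orthogonal sum $U_+ \oplus U_-$, where $\beta$ is symmetric on $U_+$ and skew--symmetric on $U_-$. The fixed algebra of $\sigma_0$ is $\mathfrak{so}(U_+) \times \mathfrak{sp}(U_-)$.

Apply Lemma \ref{L:classical} with $l = 2$ to $U_+$ and $U_-$. If $u_1, u_2$ commute, then $\dim U_+ \le 4$ and $U_- = 0$. If they anticommute, then $\dim U_+ \in \{0,2,4,6\}$ and $\dim U_- \in \{0,2\}$. Conversely, all these possibilities define rank zero triples. Thus $N \in \{3,4,6,8\}$, which gives $A_2^{(2)}$, $A_3^{(2)} = D_3^{(2)}$, $A_5^{(2)}$ and $A_7^{(2)}$.
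\end{proof}

\noindent
Theorems \ref{T:formula} and \ref{T:list} together prove Theorem B.

\section{Elliptic solutions for $\lieg\ls{t}$}

\noindent
Let $\lL = \lL(\lieg, \sigma_0)$ be of any affine type, with the principal grading (all $s_i = 1$). Then $m \ge 2$. Let $\widehat\lL$ be the algebra of all series $\sum_{n \ge n_0} a_n$ with $a_n \in \lL_n$. In the untwisted case, $\widehat\lL$ is isomorphic to the Lie algebra of formal Laurent series with coefficients in $\lieg$.

\begin{theorem}\label{T:completed}
There are a non--degenerate invariant symmetric form on $\widehat\lL$ and a continuous, topologically nilpotent, skew--symmetric derivation $D$ with continuous inverse. For every $\tau$, the operators $R(u) = \Phi(u, D)$ have meromorphic matrix coefficients with at most simple poles on $\Lambda$ and no other poles. They satisfy
$$
\res_{u=0} R(u)\,du = 1, \quad R(u+1) = R(u), \quad R(u+\tau) = e^{-2\pi i D} R(u), \quad R(u)^* = -R(-u),
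$$
and $R(x,y) = R(x-y)$ is a solution of (\ref{E:operator}).
\end{theorem}

\begin{proof}
Let $\partial$ be the grading derivation and $f = \sum_i f_i \in \lL_{-1}$. We consider the derivation $D_0 = \partial + \ad(f)$, a local form of the connection studied by Frenkel and Gross \cite{FG}. The image of the cyclic element $f$ in $\lieg$ is semisimple \cite[Chapter 14]{Kac}. So $\lL$ is the direct sum of the graded subspaces $\ker \ad(f)$ and $\mathrm{im} \ad(f)$, and $\ad(f)$ is bijective on the second one.

The kernel has no component of degree zero, because the $\alpha_i$ span $\lieh^*$. Hence $D_0 = \partial$ is invertible on its completion. On the completion of the image, $D_0 = \ad(f)\bigl(1 + \ad(f)^{-1}\partial\bigr)$ is invertible, because $\ad(f)^{-1}\partial$ raises the degree. Thus $D = t^m D_0$ is a derivation with continuous inverse which raises degrees by at least $m - 1 \ge 1$. It is skew--symmetric for the invariant form $(t^{-m} a, b)$.

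For $u \notin \Lambda$ we have $\Phi(u,w) \in w^{-1} + \CC\ps{w}$, so $\Phi(u,D)$ is a well defined continuous operator. Each of its matrix coefficients involves only finitely many terms of this series. The displayed properties follow from those of $\Phi$, including $\Phi(-u,-w) = -\Phi(u,w)$. Finally, we use Fay's identity
$$
\Phi(u, w_1)\Phi(v, w_2) = \Phi(u, w_1 + w_2)\Phi(v-u, w_2) + \Phi(v, w_1 + w_2)\Phi(u-v, w_1)
$$
with $u = z - x$ and $v = z - y$. After multiplication by $w_1 + w_2$, it is an identity in $w_1^{-1} w_2^{-1}\CC\ps{w_1, w_2}$. Apply to it the continuous linear map $w_1^i w_2^j \mapsto [D^i a, D^j b]$. Since $D$ is a derivation, multiplication by $w_1 + w_2$ corresponds to $D$. So the two sides of (\ref{E:operator}) have the same image under $D$, which is injective.
\end{proof}

\begin{remark}
All our solutions give Lax equations in the usual way. For distinct points $x_1, \dots, x_k$ of $\CC/\Lambda$ and loops $S_1, \dots, S_k$, put $L(z) = \sum_j R(z,x_j) S_j$ and $M(z) = R(z,x_1) S_1$. By (\ref{E:operator}), the equation $\dot L = [M, L]$ is equivalent to the Gaudin system
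$$
\dot S_1 = \sum_{j \ne 1} \bigl[S_1, R(x_1,x_j) S_j\bigr], \qquad \dot S_j = \bigl[R(x_j,x_1) S_1, S_j\bigr] \quad (j \ne 1).
$$
It has an elliptic spectral parameter and no dynamical variables besides the $S_j$, also for $\lieg$ of type $E_8$.
\end{remark}

\section{Open problems}

\noindent
1.~Find a combinatorial description of the trigonometric solutions for a Kac--Moody algebra. Does each of them come from a sheaf on a nodal Weierstra\ss{} cubic, as in the finite dimensional case?

\smallskip
\noindent
2.~Which trigonometric and rational solutions are degenerations of the solutions (\ref{E:main})?

\smallskip
\noindent
3.~Quantize the solutions (\ref{E:main}). One may hope to obtain elliptic vertex $R$--matrices for the quantum toroidal algebras of the types (\ref{E:list}).

\end{document}
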